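# What twisted Yetter invariants and finite path integrals detect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faria Martins and Porter showed that the twisted Yetter state sum is a finite path integral, and hence a homotopy invariant. We determine exactly what such integrals detect, with no assumption on the homotopy groups of the manifold: they detect the profinite homotopy type together with the fundamental class. In dimension $d$, targets that are $(d-2)$-types suffice, and this bound is sharp. In particular, the twisted Yetter invariants of a 3- or 4-manifold are a complete invariant of its oriented profinite homotopy type. The detection theorem also holds with tangential structures. We deduce that oriented finite path integral theories detect every homotopy sphere that does not bound a parallelizable manifold, and so every exotic sphere of even dimension at least 6. We also weaken the finiteness hypothesis in the theorem of Reutter and Schommer-Pries on stable diffeomorphism.

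## 1. Introduction

### 1.1 The invariants

Spaces have the homotopy type of CW complexes. Fibres, pullbacks and lifts are meant in the homotopical sense. A space $S$ is *π-finite* if it has finitely many components, each with finitely many nonzero homotopy groups, all finite. For a function $\varphi$ on $\pi_0S$ put
$$\int_S\varphi=\sum_{[s]\in\pi_0S}\varphi(s)\prod_{k\ge1}|\pi_k(S,s)|^{(-1)^k}.$$
We call the positive factor multiplying $\varphi(s)$ the *weight* of the component. For a map $S\to T$ of π-finite spaces with fibres $S_t$, there is a Fubini formula $\int_S\varphi=\int_{t\in T}\int_{S_t}\varphi$ [RSP, Proposition 2.2].

Let $\mathcal G$ be a finite crossed module of groups, let $\omega\in H^d(B\mathcal G;U(1))$, and let $M$ be a closed oriented triangulated $d$-manifold. The main theorem of Faria Martins and Porter [FMP] says that the twisted Yetter state sum is
$$I_{\mathcal G}(M,\omega)=\int_{f\in \mathrm{Map}(M,B\mathcal G)}\langle f^*\omega,[M]\rangle ,$$
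so it is an oriented homotopy invariant. They write out the case $d=3$ and note that the proof applies in every dimension.

We work in a more general setting. Fix a space $B$ and a functor $h$ from the homotopy category of spaces over $B$ to abelian groups. Write $\mathrm{Map}_B(M,X)$ for the space of maps over $B$, and $[M,X]_B$ for its set of components.

A map $X\to B$ is *finite* if its fibres are π-finite. It is *finite of type $n$* if they are also $n$-types; type $\infty$ imposes no further condition. Finite maps of type $n$ are closed under composition and pullback. Any $B$-map between two such spaces over $B$ is again finite of type $n$.

A *marked complex* is a finite complex $M$ over $B$ with an element $u\in h(M)$. If $X\to B$ is finite, then $\mathrm{Map}_B(M,X)$ is π-finite, by induction on cells. For a character $\omega:h(X)\to U(1)$ define
$$Z_{X,\omega}(M,u)=\int_{f\in\mathrm{Map}_B(M,X)}\omega(f_*u).$$
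For a closed oriented $d$-manifold $M$ we use two cases, and omit $u$ from the notation.

* **Homological path integrals.** Here $B$ is a point, $h=H_d(-;\mathbb Z)$ and $u=[M]$. These are Quinn's invariants [Q], and $I_{\mathcal G}(M,\omega)=Z_{B\mathcal G,\omega}(M)$.
* **Smooth path integrals.** Here $M$ is smooth and maps to $B=BSO$ by its stable normal bundle. The group $h(X)=\Omega_d(X)$ is the bordism group of $d$-manifolds with normal $X$-structure, that is, $\pi_d$ of the Thom spectrum $MX$. The marking is $u=[M,\mathrm{id}]$.

Reutter and Schommer-Pries [RSP] construct oriented TQFTs, valued in super vector spaces, whose partition functions are the $Z_{X,\omega}$ for $B=BSO(d)$ and $h$ an unstable bordism group. For even $d$ they show that these theories are semisimple. Every smooth path integral is one of their partition functions: pull $X$ back along the map $BSO(d)\to BSO$ classifying the inverse of the universal bundle, and compose $\omega$ with stabilization.

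### 1.2 The best previous results

*Detection.* Suppose the tangential $n$-types of two manifolds are finite over $BSO(d)$. Then theories of type $n$ fail to distinguish them exactly when these $n$-types are equivalent by a map preserving the bordism class [RSP, §1.3]. The proof generalizes Lovász's homomorphism counting [Lo] using Postnikov factorizations. These factorizations leave the class of π-finite spaces when the finiteness hypothesis fails. For targets $BG$, the link with profinite completion of the fundamental group is classical [DFPR]; see [SW] for groups equipped with a class in $H_3$.

*Stable diffeomorphism.* Two closed connected oriented $2q$-manifolds are *stably diffeomorphic* if they become oriented diffeomorphic after connected sum with the same number of copies of $S^q\times S^q$. Semisimple TQFTs do not distinguish such manifolds [RSP, Theorem A]. The converse [RSP, Theorem B] assumes that both manifolds satisfy:

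* **(F1)** the kernel of $\pi_iM\to\pi_iBSO$ is finite for $1\le i\le q-1$;
* **(F2)** the rational Pontryagin class $p_k$ is nonzero on $\pi_{4k}M$ whenever $4\le4k\le q$.

Novey [N] shows that (F1) cannot simply be omitted, even for simply connected 6-manifolds.

*Exotic spheres.* Spheres that do not bound spin manifolds are detected in [RSP]. Question 1.3 there asks whether the finiteness hypothesis can be weakened, and whether finite path integral theories distinguish all exotic spheres in dimensions above 4. Gripaios and Randal-Williams [GRW] gave a negative answer to the second part in dimension $4k-1$. They showed that no TQFT valued in (super) vector spaces detects the group $bP_{4k}$ of homotopy spheres bounding parallelizable manifolds.

*Duality.* Kapustin and Thorngren [KT, §7] dualize 2-group gauge theory in low dimensions by a lattice argument. In dimension 3 they obtain a scalar field coupled to an ordinary gauge field. Liu [Li] proves a duality theorem for π-finite spectra. Baues and Bleile [BB] classify Poincaré $d$-complexes by their $(d-2)$-type and fundamental class.

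### 1.3 New results

**Theorem A.** *Let $(M,u)$ and $(N,v)$ be marked complexes over $B$, and let $0\le n\le\infty$. The following are equivalent.*

*(a) $Z_{X,\omega}(M,u)=Z_{X,\omega}(N,v)$ for all $X\to B$ finite of type $n$ and all characters $\omega$.*

*(b) There are bijections $\theta:[M,X]_B\to[N,X]_B$, natural in $X\to B$ finite of type $n$, such that $\theta(f)_*v=f_*u$ for all $f$.*

Following Artin and Mazur [AM], in unpointed and fibrewise form, we call the functor $X\mapsto[M,X]_B$ the *profinite $n$-type* of $M$. For $n=\infty$ it is the *profinite homotopy type*. Thus (b) says that the marked profinite $n$-types are isomorphic. If the $n$-types of $M$ and $N$ over $B$ are themselves finite, the Yoneda lemma recovers the detection theorem of [RSP]. Theorem A removes that hypothesis.

**Theorem B.** *Let $d\ge3$, let $X$ be connected and π-finite, and let $\omega\in H^d(X;U(1))$. Put $\lambda=\prod_{m\ge d-1}|\pi_mX|^{(-1)^m}$. There are a finite covering $X'$ of the Postnikov stage $P_{d-2}X$ and a class $\omega'\in H^d(X';U(1))$ such that*
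$$Z_{X,\omega}(M)=\lambda^{\chi(M)}\,Z_{X',\omega'}(M)$$
*for every closed connected oriented $d$-manifold $M$. The covering is empty if $\omega$ is nontrivial on $\pi_dX$. Otherwise it has degree $|\pi_{d-1}X|$ and may be disconnected.*

**Corollary.** *Let all manifolds be closed, connected and oriented.*

1. *Let $\mathcal G=(\partial:E\to G)$ be a finite crossed module and $\omega\in H^3(B\mathcal G;U(1))$. There are subgroups $H_j\le\operatorname{coker}\partial$, whose indices sum to $|\ker\partial|$, and classes $\omega_j$, such that $I_{\mathcal G}(M,\omega)=\sum_jZ_{BH_j,\omega_j}(M)$ for all 3-manifolds $M$. The summands are Dijkgraaf–Witten invariants.*
2. *If two $d$-manifolds, $d\ge3$, have the same homological path integrals of type $d-2$, then they have the same ones of every type. For every $d\geq 3$ this fails with $d-3$ in place of $d-2$.*
3. *Two manifolds of dimension 3, or two of dimension 4, have the same twisted Yetter invariants if and only if their profinite homotopy types are isomorphic preserving the fundamental class.*

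Part 1 is a precise form of the three-dimensional duality of [KT], and the proof of Theorem B uses their Fourier transform idea. Part 3 replaces the homotopy invariance of [FMP] by a necessary and sufficient condition.

**Theorem C.** *Let $\Sigma,\Sigma'$ be oriented homotopy spheres of dimension $d\ge5$. They have the same smooth path integrals if and only if $[\Sigma]-[\Sigma']\in bP_{d+1}$. In particular, in every even dimension $d\ge6$, semisimple oriented TQFTs distinguish all homotopy spheres up to oriented diffeomorphism.*

This answers the second part of [RSP, Question 1.3] affirmatively in even dimensions. Together with [GRW], it determines which homotopy spheres of dimension at least 5 are detected by oriented TQFTs in super vector spaces, with one exception. We do not decide whether some other TQFT detects an exotic Kervaire sphere in dimension $4k+1$.

A group $\pi$ is *good* if $H^*(\hat\pi;C)\to H^*(\pi;C)$ is an isomorphism for every finite module $C$, where $\hat\pi$ is the profinite completion.

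**Theorem D.** *Let $M,N$ be closed connected oriented smooth $2q$-manifolds, $q\ge2$. Assume one of the following.*

*(i) Both satisfy (F1).*

*(ii) $q=2$ and $\pi_1M\cong\pi_1N\cong\pi$, where $\pi$ is good, $B\pi$ has a model with finite skeleta, and $\mathrm{Aut}(\pi)\to\mathrm{Out}(\hat\pi)$ is onto.*

*Then $M$ and $N$ are stably diffeomorphic if and only if they have the same smooth path integrals, if and only if no semisimple oriented TQFT distinguishes them.*

Case (i) removes (F2), which answers the first part of the question. It covers, for example, all $(q-1)$-connected $2q$-manifolds. Case (ii) allows infinite fundamental groups. The groups of closed orientable hyperbolic 3-manifolds are good [AFW], and they satisfy the last hypothesis by a recent preprint of Xu [X]. Our proofs do not use that preprint.

## 2. Proof of Theorem A

Fix $n$ and marked complexes $(M,u)$, $(N,v)$. Two $B$-maps $f:M\to X$ and $g:N\to X$ make them marked complexes over $X$, with the same functor $h$. Write
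$$f\approx g$$
if condition (a) holds *over the base $X$*. Here $X$ need not be finite over $B$. The relation depends only on the classes of $f$ and $g$. If $f\approx g$, then:

* **(R1)** $f_*u=g_*v$. Take the identity of $X$ as target, and use that characters separate points.
* **(R2)** For $Y\to X$ finite of type $n$, $f$ lifts to $Y$ if and only if $g$ does. Take $\omega=1$, and use that weights are positive.
* **(R3)** $jf\approx jg$ for every $B$-map $j:X\to X'$. Pull back targets and characters along $j$.

**Lemma 1 (matching).** *Assume (a). Let $X\to B$ be finite of type $n$. For each $f\in[M,X]_B$ there is $g\in[N,X]_B$ with $f\approx g$.*

*Proof.* Let $E$ be the finite set $[M,X]_B\sqcup[N,X]_B$. For $Y\to X$ finite of type $n$ and a character $\omega$ of $h(Y)$, define $\varphi_{Y,\omega}:E\to\mathbb C$ as follows. Its value at $e$ is the invariant $Z_{Y,\omega}$ of $M$ or $N$, regarded as a marked complex over $X$ through $e$.

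These functions include the constant $1=\varphi_{X,1}$. They are closed under products, because
$$\varphi_{Y,\omega}\,\varphi_{Y',\omega'}=\varphi_{Y\times_XY',\ \mathrm{pr}_1^*\omega\cdot\mathrm{pr}_2^*\omega'}.$$
So their linear span $\mathcal A$ is a unital algebra.

Let $E_f\subset E$ be the set of elements at which all these functions take the same values as at $f$. For each $e\notin E_f$ choose one of them, $\varphi_e$, with $\varphi_e(e)\ne\varphi_e(f)$. The indicator function of $E_f$ is then
$$\prod_{e\notin E_f}\frac{\varphi_e-\varphi_e(e)}{\varphi_e(f)-\varphi_e(e)}\in\mathcal A.$$

The fibre of $\mathrm{Map}_B(M,Y)\to\mathrm{Map}_B(M,X)$ over $e$ is the space of lifts of $e$ to $Y$. By Fubini, the integral of $\varphi_{Y,\omega}$ over $\mathrm{Map}_B(M,X)$ is therefore $Z_{Y,\omega}(M,u)$ computed over $B$. The same holds for $N$. Hence (a) gives
$$\int_{\mathrm{Map}_B(M,X)}\varphi=\int_{\mathrm{Map}_B(N,X)}\varphi\qquad\text{for all }\varphi\in\mathcal A.$$
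For the indicator of $E_f$ the left side is positive. So $E_f$ meets $[N,X]_B$. ∎

**Proof that (a) implies (b).** Let $X$ range over a set of representatives of the finite $B$-spaces of type $n$. The families of functions $\theta:[M,X]_B\to[N,X]_B$ form a product of finite sets, with one coordinate for each pair $(X,f)$. The factors are nonempty by Lemma 1, and the product is compact. Impose the following closed conditions:

1. $\theta(f)_*v=f_*u$, for each $f$.
2. $kf=f'$ if and only if $k\theta(f)=\theta(f')$, for each $f\in[M,X]_B$, $f'\in[M,X']_B$ and $B$-map $k:X\to X'$.

We show that any finitely many of these can be satisfied. They involve finitely many coordinates $(X_i,f_i)$. Let $P$ be the product of the $X_i$ over $B$, and put $f=(f_i):M\to P$. Lemma 1 gives $g=(g_i):N\to P$ with $f\approx g$. Set $\theta(f_i)=g_i$.

Condition 1 follows from (R1). For condition 2, note that $kf_i=f_j$ holds exactly when $f$ lifts to the homotopy equalizer, over $B$, of $k\,\mathrm{pr}_i$ and $\mathrm{pr}_j$. This equalizer is finite of type $n$ over $P$, so (R2) applies.

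By compactness some $\theta$ satisfies all the conditions. Condition 2 makes $\theta$ natural, and with $k=\mathrm{id}$ it makes $\theta$ injective. By symmetry there are also injections $[N,X]_B\to[M,X]_B$. These sets are finite, so $\theta$ is bijective.

**Proof that (b) implies (a).** It suffices to show that $\theta$ preserves weights. Let $S$ be the component of $f$ in $\mathrm{Map}_B(M,X)$, and $S'$ the component of $\theta(f)$ in $\mathrm{Map}_B(N,X)$.

Let $K$ be a wedge of $r$ spheres of dimension $k\geq1$. The fibrewise free mapping space $X^K\to B$ is finite of type $n$, and
$$[M,X^K]_B=[K,\mathrm{Map}_B(M,X)].$$
Naturality for the evaluation $X^K\to X$ at the wedge point gives $|[K,S]|=|[K,S']|$.

The set $[K,S]$ is the set of orbits of $\pi_1S$ on $(\pi_kS)^r$. Hence
$$|\pi_kS|^r/|\pi_1S|\le|[K,S]|\le|\pi_kS|^r,$$
and likewise for $S'$. Taking $r$-th roots and letting $r\to\infty$ gives $|\pi_kS|=|\pi_kS'|$. ∎

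## 3. Proof of Theorem B and its corollary

In this section we write cochains additively with values in $\mathbb T=\mathbb R/\mathbb Z$, and put $e(t)=\exp(2\pi it)$.

We remove the homotopy groups of $X$ from the top down. Suppose that $X$ is an $m$-type with $m\ge d-1\geq 2$. Put $A=\pi_mX$ and $Y=P_{m-1}X$. For $g:M\to Y$, let $L_g$ be the space of lifts of $g$ to $X$. Cohomology of $M$ has local coefficients pulled back by $g$.

By obstruction theory, $L_g$ is nonempty exactly when the $k$-invariant vanishes in $H^{m+1}(M;A)$. In that case $\pi_0L_g$ is a torsor under $H^m(M;A)$, and each component has $\pi_i=H^{m-i}(M;A)$. So all components have the same weight, and
$$\int_{L_g}1=\prod_{j=0}^m|H^j(M;A)|^{(-1)^{m-j}}.\tag{1}$$
Counting cellular cochains gives
$$\prod_{j=0}^d|H^j(M;A)|^{(-1)^j}=|A|^{\chi(M)}.\tag{2}$$
Put $J(g)=\int_{f\in L_g}e\langle f^*\omega,[M]\rangle$. By Fubini, $Z_{X,\omega}(M)=\int_{\mathrm{Map}(M,Y)}J$.

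**The case $m\ge d$.** Lifts always exist, and (1) equals $|A|^{(-1)^m\chi(M)}$. So if $\omega$ is pulled back from a class $\bar\omega$ on $Y$, then
$$Z_{X,\omega}(M)=|A|^{(-1)^m\chi(M)}Z_{Y,\bar\omega}(M).$$
For $m>d$ such a class always exists, since $H_dX\cong H_dY$. For $m=d$ the exact sequence $\pi_dX\to H_dX\to H_dY\to0$ shows that it exists exactly when $\omega$ vanishes on $\pi_dX$.

Suppose instead that $m=d$ and $\omega(a)\neq0$ for some $a\in\pi_dX$. Modifying lifts by $a$ on a $d$-disc of $M$ permutes the components of $L_g$ and multiplies the integrand by $e(\omega(a))\ne1$. Hence $J=0$, and we take $X'=\emptyset$.

**The case $m=d-1$.** Using a mapping cylinder, regard $X$ as a subspace of $Y$. Let $U\in Z^d(Y,X;A)$ represent the fundamental class, which corresponds to $\pi_d(Y,X)\cong A$. As an absolute class on $Y$, it is the $k$-invariant. Put $A^\vee=\mathrm{Hom}(A,\mathbb T)$.

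The pair $(Y,X)$ fibres over $Y$ with fibre $(CF,F)$, where $F=K(A,d-1)$. The group $H^t(CF,F;\mathbb T)$ is zero for $t<d$ and is $A^\vee$ for $t=d$. It is also zero for $t=d+1$, because $H_{m+1}(K(A,m);\mathbb Z)=0$ for $m\ge2$. The relative Serre spectral sequence and its products therefore give an isomorphism
$$-\smile U:\ H^1(Y;A^\vee)\longrightarrow H^{d+1}(Y,X;\mathbb T).$$

Extend a cocycle representing $\omega$ to a cochain $\nu$ on $Y$. Then $\delta\nu$ is a relative cocycle. After changing $\nu$ by a relative cochain, we have
$$\nu|_X=\omega,\qquad\delta\nu=\beta\smile U$$
for some $\beta\in Z^1(Y;A^\vee)$.

Let $\rho:X'\to Y$ be the $A^\vee$-torsor defined by $\beta$. Explicitly, a simplex of $X'$ is a singular simplex $\sigma$ of $Y$ together with a simplicial 0-cochain on its domain whose coboundary is $\sigma^*\beta$. This is a covering of degree $|A|$. It carries a tautological 0-cochain $\phi$ with $\delta\phi=\rho^*\beta$. So
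$$\omega'=\rho^*\nu-\phi\smile\rho^*U$$
is a cocycle on $X'$. Put $J'(g)=\sum_se\langle s^*\omega',[M]\rangle$, summed over the lifts $s$ of $g$ to $X'$. Then $Z_{X',\omega'}(M)=\int_{\mathrm{Map}(M,Y)}J'$.

We compare $J$ and $J'$ using the perfect Poincaré duality pairings
$$H^j(M;A^\vee)\times H^{d-j}(M;A)\to\mathbb T.$$

*The function $J$.* If $[g^*U]\ne0$, then $J(g)=0$. Otherwise we may deform $g$ so that it lands in $X$. A point of $L_g$ is then a homotopy $H:M\times I\to Y$ from $g$ to a map $f:M\to X$. Its component is classified by the difference class
$$c=[H^*U]\in H^d(M\times I,M\times\partial I;A)\cong H^{d-1}(M;A).$$
Stokes' formula for $H^*\nu$ gives
$$\langle f^*\omega,[M]\rangle-\langle g^*\omega,[M]\rangle=\pm\langle g^*\beta\smile c,[M]\rangle,$$
with a sign depending only on $d$. Summing over $c$ shows that $J(g)=0$ unless $[g^*\beta]=0$. If both classes vanish, then (1) and (2) give
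$$J(g)=|A|^{(-1)^{d-1}\chi(M)}\,|H^d(M;A)|\;e\langle g^*\omega,[M]\rangle.$$

*The function $J'$.* If $[g^*\beta]\ne0$, there are no lifts to $X'$. Otherwise the lifts form a torsor under $H^0(M;A^\vee)$. Changing $s$ by $a$ changes $\langle s^*\omega',[M]\rangle$ by $-\langle a\smile g^*U,[M]\rangle$. So $J'(g)=0$ unless $[g^*U]=0$. If both classes vanish, again let $g$ land in $X$. Then $g^*U=0$ as a cochain, so $s^*\omega'=g^*\omega$ and
$$J'(g)=|H^0(M;A^\vee)|\;e\langle g^*\omega,[M]\rangle.$$

Since $|H^0(M;A^\vee)|=|H^d(M;A)|$, we get $J=|A|^{(-1)^{d-1}\chi(M)}J'$ in all cases. Integrating over $g$ and combining the steps proves Theorem B. ∎

**Proof of the Corollary.** For connected $M$, the invariant $Z_{X,\omega}(M)$ is additive over the components of $X$.

(1) The space $B\mathcal G$ is a 2-type with $\pi_1=\operatorname{coker}\partial$ and $\pi_2=\ker\partial$. A finite covering of $B\pi_1$ is a disjoint union of spaces $BH_j$. Apply Theorem B with $\chi(M)=0$.

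(2) By Theorem B we need only show that the Euler characteristics agree. This is clear for odd $d$. For even $d$ we have $d/2\le d-2$. Theorem A with $X=K(\mathbb Z/2,j)$ shows that the mod 2 Betti numbers agree for $j\le d/2$, and Poincaré duality gives the rest.

For sharpness when $d=3$, take $S^3$ and $\mathbb{RP}^3$. For $d\ge4$, take $M=S^2\times S^{d-2}$ and let $N$ be the nontrivial linear $S^{d-2}$-bundle over $S^2$. If $X$ is a $(d-3)$-type, the projections identify both mapping spaces with $\mathrm{Map}(S^2,X)$, and both fundamental classes map to zero. So the invariants of type $d-3$ agree.

Now take $X=K(\mathbb Z/2,d-2)$ and $\omega=(-1)^{Sq^2\iota}$. By Wu's formula, $Z_{X,\omega}$ is a positive multiple of $\sum_{x\in H^{d-2}(-;\mathbb Z/2)}(-1)^{w_2\cdot x}$. This is positive for $M$. It is zero for $N$, because $w_2(N)\ne0$.

(3) Every connected π-finite 2-type is the classifying space of a finite crossed module; this follows from [E] by truncating the Moore complex. So equality of all twisted Yetter invariants is condition (a) for $n=2$. By (2), for $d=3,4$ this is equivalent to (a) for $n=\infty$. Apply Theorem A. ∎

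## 4. Matching along fibrations with infinite fibres

From now on $n=\infty$, all spaces lie over $BSO$, and $h=\Omega_d$. The complexes $M,N$ are closed oriented smooth $d$-manifolds with their canonical markings. We extend Lemma 1 to certain targets that are not finite.

A space has *finite skeleta* if it has a CW model with finitely many cells in each dimension. This holds for $BSO$, for π-finite spaces, and for $K(A,i)$ with $A$ finitely generated abelian and $i\ge1$. It passes from the base and fibres of a fibration to the total space. If $X$ has finite skeleta, each group $\pi_kMX$ is finitely generated.

**Lemma 2 (continuity).** *Let $Y$ be connected with finite skeleta, and let it map compatibly to a tower $\cdots\to Y_2\to Y_1$ of connected spaces. Assume:*

* *(C1) every homomorphism from $\pi_1Y$ to a finite group factors through some $\pi_1Y_r$;*
* *(C2) $\operatorname{colim}_rH^*(Y_r,Y;C)=0$ for every local system $C$ of finite abelian groups on some $Y_s$.*

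*Let $f:M\to Y$ and $g:N\to Y$ be maps over $BSO$ whose composites to $Y_r$ satisfy $f_r\approx g_r$ for every $r$. Then $f\approx g$.*

*Proof.* **Step 1: finite targets descend.** Every map from $Y$ to a connected π-finite space $T$ extends over some $Y_r$. For $P_1T$ this is (C1). The obstructions to passing up the Postnikov tower of $T$, relative to $Y$, lie in the groups $H^{k+1}(Y_r,Y;\pi_kT)$. There are finitely many stages, and by (C2) each obstruction dies when $r$ is increased.

Let $X\to Y$ be finite with fibre $F$. It is classified by a map to $B\mathrm{Aut}(F)$, which is π-finite. So $X$ is pulled back from a finite map $X_s\to Y_s$ for some $s$. For $r\ge s$ let $X_r$ be the pullback to $Y_r$.

**Step 2: a nonzero $z\in\Omega_d(X)$ has nonzero image in $\Omega_d(X_r)$ for all large $r$.** Let $C$ be a finite abelian group. There is a Serre spectral sequence
$$H^a(Y_r,Y;H^b(F;C))\Rightarrow H^{a+b}(X_r,X;C).$$
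By (C2), $\operatorname{colim}_rH^*(X_r,X;C)=0$. The Thom isomorphism gives $\operatorname{colim}_rH^*(MX_r,MX;C)=0$. The obstruction argument of Step 1 now shows that every map from $MX$ to a π-finite spectrum extends over some $MX_r$.

Since $\Omega_d(X)$ is finitely generated, there is $m\geq 1$ with $z\notin m\,\Omega_d(X)$. Let $MX/m$ be the cofibre of multiplication by $m$. The truncation $\tau_{\le d}(MX/m)$ is a π-finite spectrum, and $z$ has nonzero image in its $\pi_d$. The map to this spectrum extends over some $MX_r$, which proves the claim.

**Step 3.** Push the weights on $[M,X]_Y$ and $[N,X]_Y$ forward to $\Omega_d(X)$ by taking bordism classes. This gives finitely supported measures $\mu_M$ and $\mu_N$.

We have $\mathrm{Map}_Y(M,X)\simeq\mathrm{Map}_{Y_r}(M,X_r)$, and similarly for $N$. Since $f_r\approx g_r$, the images of $\mu_M$ and $\mu_N$ in $\Omega_d(X_r)$ have the same integral against every character. These images are therefore equal.

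By Step 2, for large $r$ the map $\Omega_d(X)\to\Omega_d(X_r)$ is injective on the union of the two supports. Hence $\mu_M=\mu_N$, and all the invariants $Z_{X,\omega}$ over $Y$ agree. ∎

**Proposition 3 (lifting).** *Let $Y_0$ be connected with finite skeleta. Let $Y\to Y_0$ have fibre $K(A,i)$, with $i\ge2$ and $A$ finitely generated. Let $f_0:M\to Y_0$ and $g_0:N\to Y_0$ satisfy $f_0\approx g_0$, and assume that $H^i(N;g_0^*A)$ is finite. Then for every lift $f$ of $f_0$ to $Y$ there is a lift $g$ of $g_0$ with $f\approx g$.*

*Proof.* Choose a cocycle $k\in Z^{i+1}(Y_0;A)$ classifying $Y$. Its reductions modulo $r!A$ define a tower of finite maps $Y_r\to Y_0$ with fibres $K(A/r!A,i)$. The space $Y$ maps compatibly to this tower.

*The tower satisfies (C1) and (C2).* All its maps induce isomorphisms on $\pi_1$, which gives (C1).

The fibre of $Y\to Y_r$ is $K(r!A,i)$. For large $r$ the group $r!A$ is free, and for $r'\geq r$ the inclusion $r'!A\subset r!A$ is isomorphic to multiplication by $r'!/r!$. By the Cartan–Serre computation, $H^*(K(\mathbb Z^a,i);\mathbb F_p)$ is generated as an algebra by Steenrod operations on classes of degree $i$. So multiplication by $p$ on $\mathbb Z^a$ induces zero in positive degrees.

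By induction on $|C|$, it follows that $\operatorname{colim}_r\tilde H^b(K(r!A,i);C)=0$ for every finite abelian group $C$. These groups are finite, so the transition maps out of each one are eventually zero. Now (C2) follows from the spectral sequences
$$H^a\big(Y_r;\tilde H^{b}(K(r!A,i);C)\big)\Rightarrow H^{a+b+1}(Y_r,Y;C).$$

*Matching at each level.* Let $f_r$ be the composite of $f$ to $Y_r$. The sets
$$S_r=\{g_r\in[N,Y_r]_{Y_0}:\ f_r\approx g_r\}$$
are finite. They are nonempty by Lemma 1 over the base $Y_0$, and they form an inverse system by (R3). Choose a compatible sequence $(g_r)$.

*Realizing the sequence.* Let $D=C^*(N;g_0^*A)$ be the simplicial cochain complex of a triangulation. It consists of finitely generated abelian groups. Put $\kappa=g_0^*k$. Then
$$[N,Y]_{Y_0}=\{b\in D^i:\delta b=\kappa\}/\delta D^{i-1},$$
and the same formula holds for $Y_r$ with $D/r!D$. The finite sets of representatives of the $g_r$ form an inverse system. So there is $\hat b\in D^i\otimes\hat{\mathbb Z}$, with $\delta\hat b=\kappa$, representing every $g_r$.

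By flatness, $H^*(D\otimes\hat{\mathbb Z})=H^*(D)\otimes\hat{\mathbb Z}$. The group $H^{i+1}(D)$ injects into its completion, so $\kappa=\delta b$ for some $b\in D^i$. The finite group $H^i(D)$ equals its completion. So we can change $b$ by a cocycle to make $\hat b-b$ a coboundary.

The lift $g$ defined by $b$ then induces every $g_r$. Lemma 2 gives $f\approx g$. ∎

## 5. Proof of Theorem C

We use three results of Kervaire and Milnor [KM, §§3–5].

* Homotopy spheres are stably parallelizable.
* The framed bordism classes of a homotopy $d$-sphere form a coset of $\operatorname{im}J\subset\pi_d^s$. This defines a homomorphism $\Theta_d\to\pi_d^s/\operatorname{im}J$ with kernel $bP_{d+1}$.
* $bP_{d+1}=0$ for even $d$.

Suppose that $\Sigma$ and $\Sigma'$ have the same smooth path integrals. Consider the Whitehead tower
$$W=W^{d-1}\to\cdots\to W^1\to W^0=BSO,$$
in which $W^i\to W^{i-1}$ has fibre $K(\pi_iSO,i)$. The space $W$ is the $d$-connected cover of $BSO$. A homotopy $d$-sphere has no cohomology in degrees $1,\dots,d-1$. So it has exactly one normal $W$-structure, which is induced by any stable framing. Let $f$ and $g$ be these structures on $\Sigma$ and $\Sigma'$.

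Apply Lemma 1 to the finite map $W^1\to BSO$. Then apply Proposition 3 for $i=2,\dots,d-1$, which is possible because $H^i(\Sigma';\pi_iSO)=0$. We obtain $f\approx g$. By (R1),
$$[\Sigma,f]=[\Sigma',g]\in\Omega_d(W).$$

The space $W$ has a cell structure whose $(d+1)$-skeleton is a wedge of $(d+1)$-spheres generating $\pi_{d+1}BSO=\pi_dSO$. In the Thom spectrum, the corresponding cells are attached to the bottom cell by the $J$-homomorphism. Hence the map from framed bordism induces $\pi_d^s/\operatorname{im}J\cong\Omega_d(W)$. Therefore $[\Sigma]-[\Sigma']\in bP_{d+1}$.

Conversely, suppose $[\Sigma]-[\Sigma']\in bP_{d+1}$. Choose stable framings with the same class $\alpha\in\pi_d^s$. Together with a degree one map $\Sigma\to\Sigma'$, they define an equivalence over $BSO$. The framing of $\Sigma$ identifies
$$\Omega_d(\Sigma)\cong\pi_d^s(\Sigma_+)\cong\pi_d^s\oplus H_d(\Sigma),$$
with marking $(\alpha,[\Sigma])$, and likewise for $\Sigma'$. So the equivalence preserves the markings, and all smooth path integrals agree.

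The last assertion of the theorem follows from $bP_{d+1}=0$ for even $d$, together with §1.1. ∎

## 6. Proof of Theorem D

Stably diffeomorphic manifolds are not distinguished by semisimple TQFTs [RSP, Theorem A]. Smooth path integrals are partition functions of such theories. It remains to assume that $M$ and $N$ have the same smooth path integrals and to show that they are stably diffeomorphic.

Let $M\xrightarrow{f}Y\to BSO$ be the normal $(q-1)$-type of $M$. This means that $f$ is $q$-connected and that the fibre $F$ of $Y\to BSO$ is a $(q-1)$-type. We use the following theorem.

**Kreck's theorem** [Kr, Theorem C]. *If $g:N\to Y$ is a $q$-connected normal structure, $[M,f]=[N,g]$ in $\Omega_{2q}(Y)$, and $\chi(M)=\chi(N)$, then $M$ and $N$ are stably diffeomorphic.*

Theorem A with $X=BSO\times K(\mathbb Z/2,j)$ gives $\chi(M)=\chi(N)$. By (R1), it therefore suffices to find a $q$-connected $g$ with $f\approx g$.

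We will use one consequence of (R2). If $f\approx g$ over a connected base with finite fundamental group, and $f$ is onto on $\pi_1$, then so is $g$. Otherwise $g$, and hence $f$, would lift to a nontrivial connected finite covering.

### Case (i)

*Construction of $g$.* By (F1) the fundamental groups are finite, so all homotopy groups of $M$ and $N$ are finitely generated. The fibre $F$ is connected. For $1\le i\le q-1$ there is an exact sequence
$$\pi_{i+1}BSO\to\pi_iF\to\pi_iM\to\pi_iBSO.$$
So $\pi_iF$ is finitely generated, and by (F1) it is finite unless $i\equiv3\pmod4$.

By (F1) for $N$, the universal cover $\tilde N$ has no rational homotopy in odd degrees at most $q-1$. Its minimal model thus has no odd generators in that range. Hence $H^i(\tilde N;\mathbb Q)=0$ for odd $i\le q-1$. By transfer, $H^i(N;A)$ is finite for such $i$ and every local system $A$ of finitely generated abelian groups.

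It follows that $H^i(N;\pi_iF)$ is finite for all $2\le i\le q-1$, whatever the action of $\pi_1N$. Now climb the Moore–Postnikov tower of $Y\to BSO$. The first stage is finite over $BSO$, so Lemma 1 applies to it. Proposition 3 applies to each later stage. We obtain $g:N\to Y$ with $f\approx g$.

*Connectivity of $g$.* The map $g$ is onto the finite group $\pi=\pi_1Y=\pi_1M$. By symmetry $\pi_1M$ also surjects onto $\pi_1N$. So $g$ is an isomorphism on $\pi_1$.

Let $C$ be a finite local system on $Y$. Apply Theorem A over $Y$ to the twisted Eilenberg–Mac Lane fibration that represents $H^j(-;C)$. It gives a bijection $\theta:H^j(M;C)\to H^j(N;C)$. Naturality for the sections of this fibration gives $\theta\circ f^*=g^*$.

Thus $g^*$, like $f^*$, is bijective for $j<q$ and injective for $j=q$. So $H^j(Y,N;C)=0$ for $j\le q$. Taking $C=\mathbb F_p[\pi]$ gives $H^j(\tilde Y,\tilde N;\mathbb F_p)=0$ for all $j\le q$ and all primes $p$. The integral homology groups of this pair are finitely generated, so they vanish for $j\le q$. By the relative Hurewicz theorem, $g$ is $q$-connected.

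### Case (ii)

Identify $\pi$ with $\pi_1M$. Choose a cofinal descending sequence of finite index normal subgroups $\Gamma_r\le\pi$. Put
$$Y_r=BSO\times B(\pi/\Gamma_r),\qquad Y_\infty=BSO\times B\pi,$$
and let $f_r$, $f_\infty$ be the canonical maps from $M$. The maps $Y_\infty\to Y_r$ satisfy (C1) by cofinality. They satisfy (C2) by goodness and the Serre spectral sequence over $BSO$.

As in Proposition 3, Lemma 1 and compactness give compatible classes $g_r\in[N,Y_r]_{BSO}$ with $f_r\approx g_r$. Each $g_r$ is a conjugacy class of surjections $\pi_1N\to\pi/\Gamma_r$. Choosing compatible representatives, again by compactness, gives a continuous surjection $\alpha:\widehat{\pi_1N}\to\hat\pi$.

Finitely generated profinite groups are Hopfian, and $\pi_1N\cong\pi$. So $\alpha$ is an isomorphism. By hypothesis, it is conjugate to the completion of an isomorphism $\pi_1N\to\pi$. That isomorphism defines a map $g_\infty:N\to Y_\infty$ inducing every $g_r$. Lemma 2 gives $f_\infty\approx g_\infty$.

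The map $Y\to Y_\infty$ is finite, since its fibre is contractible or is $K(\mathbb Z/2,1)$. Lemma 1 over $Y_\infty$ therefore lifts $g_\infty$ to $g:N\to Y$ with $f\approx g$. This map is an isomorphism on $\pi_1$.

Finally, $\pi_2Y$ is the image of $\pi_2M$ in $\pi_2BSO$. Since $N$ lifts to $Y$, this image contains the image of $\pi_2N$. By symmetry the two images are equal. So $g$ is onto on $\pi_2$, and hence 2-connected. ∎
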